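\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fS}{\mathbf{S}}
\newcommand{\fM}{\mathbf{M}}
\newcommand{\fT}{\mathbf{T}}
\newcommand{\fd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Intv}{\underline{\mathbf{Int}}}
\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Intersection vectors over tilings]{A short proof of the Fu--Geng theorem on intersection vectors over tilings}
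\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Fu and Geng that, over a tiling without even internal tiles, the intersection vector determines a multiset of pairwise compatible permissible arcs. It rests on one equation, $c_i=\max(0,d_i-c_{i+1})$, which holds at every vertex of every tile. The same equation governs the ranks of the arrows on a $\tau$-rigid module. This yields a direct proof of their theorem on dimension vectors over gentle algebras, valid for a wider class of algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Tilings}
Arcs on a marked surface model cluster variables, by the work of Fomin, Shapiro and Thurston \cite{FST}. They also model modules: Baur and Coelho Sim\~oes \cite{BS} obtained every gentle algebra from a \emph{tiling}, that is, an unpunctured marked surface $(\fS,\fM)$ together with a partial triangulation $\fT$. In this model the $\tau$-rigid modules correspond to the finite multisets of pairwise compatible permissible arcs \cite{BS,HZZ}. Write $\mathscr{R}(\fT)$ for the set of these multisets. The dimension vector of a module becomes the intersection vector $\Intv_\fT(\cM)$, which counts the crossings of $\cM$ with each arc of $\fT$.

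The purpose of this paper is to give a short proof of the following theorem of Fu and Geng. The five types of tiles are recalled in Section~\ref{ss:tilings}.

\begin{theorem}[{\cite[Theorem 1.1]{FG}}]\label{t:main-1}
Let $(\fS,\fM,\fT)$ be a tiling in which no tile is of type {\rm (II)} and every tile of type {\rm (V)} has an odd number of edges. Then the map $\cM\mapsto\Intv_\fT(\cM)$ is injective on $\mathscr{R}(\fT)$.
\end{theorem}

For triangulations, results of this kind are classical (cf.\ \cite{Mosher}), and tagged triangulations are treated in \cite{GY,Y}. For general tilings, the only earlier proof known to us is the original one, which has two parts. The first is a local to global criterion \cite[Lemmas 2.4--2.8]{FG}, used again in \cite{FG2}. It is proved by induction on the length of subarcs, with an exchange argument at each step. The second part \cite[Lemmas 3.1--3.3]{FG} counts two kinds of segments in each tile. It locates the ends of arcs by constructing sign functions, and then solves a linear system in each of several cases.

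Our observation is that the two kinds of segments should be counted together. Each of them turns around one vertex of its tile. If $c_i$ segments turn at the $i$-th vertex and the $i$-th edge is crossed $d_i$ times, then
\[
c_i=\max(0,\,d_i-c_{i+1})
\]
in a tile of any type. The difference of two distinct solutions must alternate in sign around the tile, which the hypothesis of the theorem forbids. It remains to join the segments in the order in which they meet $\fT$. This last step is the familiar way of recovering a curve system from normal coordinates, and we claim no novelty for it. The proof needs no induction on subarcs, no sign functions and no separate treatment of the five types, and it uses none of the lemmas of \cite{FG}.

\subsection{Applications}
Through the geometric model, Fu and Geng deduced the next statement for gentle algebras \cite[Theorem 1.2]{FG}. The displayed equation can also be derived directly for modules. This removes the need for the model and for some of the gentleness axioms.

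\begin{theorem}\label{t:main-2}
Let $A=kQ/I$ be a finite-dimensional algebra over an algebraically closed field, where $I$ is generated by a set of paths of length two. Suppose that each arrow is the first arrow of at most one of these paths, and the second arrow of at most one. (Gentle algebras have this property.) Then these two conditions are equivalent:
\begin{itemize}
\item[(1)] $\tau$-rigid $A$-modules with equal dimension vectors are isomorphic;
\item[(2)] every oriented cycle with full relations has odd length.
\end{itemize}
\end{theorem}

There are two close relatives of this result. Gei\ss, Labardini-Fragoso and Schr\"oer showed that over a gentle Jacobian algebra a generically $\tau$-reduced component is determined by its dimension vector \cite[Theorem 1.3]{GLS}. Bobi\'nski and Schr\"oer proved the same for all triangular algebras \cite[Theorem 1.5]{BoS}, and indicated a recipe for the component in the triangular gentle case. Our reduction to ranks by means of varieties of complexes is the standard one, as in \cite{CCKW,GLS}.

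The applications to $f$-vectors and to the denominator conjecture in types $\mathbb{A}$, $\mathbb{B}$ and $\mathbb{C}$ are derived from the two theorems in \cite[Section 5]{FG}. We have nothing to change in those derivations.

Section~\ref{s:tilings} contains the definitions, and Section~\ref{s:intersection} contains the whole proof of Theorem~\ref{t:main-1}. Theorem~\ref{t:main-2} is proved in Section~\ref{s:gentle}.

\section{Tilings and permissible arcs}\label{s:tilings}

\subsection{Tilings}\label{ss:tilings}
We work in the setting of \cite[Section 2]{FG}. Let $\fS$ be a compact connected oriented surface with non-empty boundary, and let $\fM\subset\partial\fS$ be a finite set of marked points, with at least four elements if $\fS$ is a disc. A boundary component without marked points is called a \emph{hole}.

An \emph{arc} is a curve without self-intersections that meets $\fM$ exactly in its endpoints, which may coincide, and that is homotopic neither to a point nor to a boundary segment. Arcs are taken up to reversal and homotopy relative to the endpoints. The least number of interior intersections of two arcs $\gamma,\delta$ is denoted by $\Int(\gamma,\delta)$, and the arcs are \emph{compatible} if it is zero.

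Let $\fT$ be a set of pairwise compatible arcs. The pieces obtained by cutting $\fS$ along $\fT$ are the \emph{tiles}. One calls $(\fS,\fM,\fT)$ a \emph{tiling} if each tile is one of the following:
\begin{itemize}
\item[(I)] a monogon with one hole;
\item[(II)] a digon with one hole;
\item[(III)] a triangle without holes, with exactly two boundary edges;
\item[(IV)] an $m$-gon without holes, $m\ge3$, with exactly one boundary edge;
\item[(V)] an $m$-gon without holes, $m\ge3$, with no boundary edge.
\end{itemize}
We always view a tile $\Delta$ as a piece of the cut surface. Its $m$ vertices and $m$ edges are therefore distinct, even if some are identified in $\fS$. Label the vertices $P_i$, $i\in\Z/m\Z$, in anti-clockwise order, and let $E_i$ be the edge from $P_i$ to $P_{i+1}$.

\subsection{Permissible arcs}
Put an arc $\gamma\notin\fT$ in minimal position with $\fT$. Its \emph{crossing points} with $\fT$ divide it into \emph{segments}, each lying in one tile. Up to homotopy and sliding of the crossing points along $\fT$, the segments depend only on $\gamma$. In our labelling, conditions (P1) and (P2) of \cite[Section 2.2]{FG} read as follows.

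\begin{definition}\label{d:permissible}
A segment $\eta$ in $\Delta$ is \emph{permissible} if, for some $i$, it is homotopic in $\Delta$, relative to its endpoints, to a path of the following form. The path starts at an interior point $Q$ of $E_i$, follows $E_i$ back to $P_i$, and then follows $E_{i-1}$ back to a point $R$, where either
\begin{itemize}
\item[(P1)] $R=P_{i-1}$, the whole of $E_{i-1}$ being traversed, or
\item[(P2)] $R$ is an interior point of $E_{i-1}$.
\end{itemize}
In both cases we say that $\eta$ \emph{starts} at $Q$, \emph{turns} at $P_i$ and \emph{ends} at $R$. An arc $\gamma\notin\fT$ is \emph{permissible} if all its segments are.
\end{definition}

Since $\eta$ is simple and $\Delta$ is a disc or an annulus, $\eta$ and this path bound a disc $\triangle(\eta)\subset\Delta$. (In particular, (P1) does not occur in a monogon.) We call the intervals $[P_i,Q]\subset E_i$ and $[R,P_i]\subset E_{i-1}$ the \emph{legs} of $\triangle(\eta)$. The triple $(Q,P_i,R)$ is determined by $\eta$. For $m\ge3$ it can be read off from the endpoints, and for $m\le2$ from the only side of $\eta$ that is a disc.

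\subsection{Multisets of arcs}
Let $\cM\in\mathscr{R}(\fT)$. A \emph{drawing} of $\cM$ consists of one simple curve for each copy of each arc of $\cM$, such that the curves are disjoint away from $\fM$ and each is in minimal position with $\fT$.

Drawings exist, by the usual construction of a simultaneous minimal position (cf.\ \cite[Section 1.2]{FM}). Choose a hyperbolic metric with geodesic boundary in which the marked points are ideal vertices. Represent all arcs of $\fT$ and $\cM$ by geodesics, and replace an arc of multiplicity $r$ by $r$ close parallel copies.

\section{Intersection vectors}\label{s:intersection}

\subsection{Notations}
The \emph{intersection vector} of $\cM\in\mathscr{R}(\fT)$ is
\[
\Intv_\fT(\cM)=\Big(\sum_{\gamma\in\cM}\Int(\gamma,\ba)\Big)_{\ba\in\fT}.
\]
Fix a drawing of $\cM$ and a tile $\Delta$. Let $c_i$ be the number of segments in $\Delta$ that turn at $P_i$, and let $d_i$ be the number of crossing points on $E_i$. Thus $d_i$ is an entry of $\Intv_\fT(\cM)$ if $E_i$ comes from $\fT$, and $d_i=0$ if $E_i$ is a boundary edge.

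\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\draw[thick,blue] (0,3)--(0,0)--(6,0)--(6,2.3);
\draw[thick,blue,dashed] (6,2.3)--(6,3.2) (0,3)--(0.8,3.6);
\draw[thick,red] (0.8,0) arc (0:90:0.8);
\draw[thick,red] (1.6,0) arc (0:90:1.6);
\draw[thick,red] (2.5,0) to[out=90,in=-35] (0,3);
\draw[thick,red] (3.4,0) to[out=90,in=-5] (0,3);
\draw[thick,red] (6,0.8) arc (90:180:0.8);
\draw[thick,red] (6,1.6) arc (90:180:1.6);
\fill (0,3) circle (2pt) node[left]{$P_{i-1}$};
\fill (0,0) circle (2pt) node[below left]{$P_i$};
\fill (6,0) circle (2pt) node[below right]{$P_{i+1}$};
\node[blue,left] at (0,1.3) {$E_{i-1}$};
\node[blue,below] at (3,0) {$E_i$};
\node[blue,right] at (6,1.3) {$E_{i+1}$};
\end{tikzpicture}
\caption{Here $d_{i-1}=2$, $d_i=6$, $c_i=4$ and $c_{i+1}=2$.}\label{f:turn}
\end{figure}

\subsection{The equation of a tile}
The first lemma says that the segments are arranged as in Figure~\ref{f:turn}.

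\begin{lemma}\label{l:tile}
Number the crossing points on $E_i$, and those on $E_{i-1}$, starting from $P_i$. The segments turning at $P_i$ can be listed as $\eta_1,\dots,\eta_{c_i}$ in such a way that $\eta_j$ starts at the $j$-th crossing point of $E_i$ and ends
\begin{itemize}
\item at the $j$-th crossing point of $E_{i-1}$, if $j\le d_{i-1}$;
\item at $P_{i-1}$, if $j>d_{i-1}$.
\end{itemize}
Moreover,
\begin{equation}\label{e:tile}
c_i=\max(0,\,d_i-c_{i+1})\qquad\text{for all } i\in\Z/m\Z.
\end{equation}
\end{lemma}

\begin{proof}
Segments do not cross, so those turning at $P_i$ cut off nested discs $\triangle(\eta_1)\subset\dots\subset\triangle(\eta_{c_i})$. For the first assertion we may assume $c_i>0$. Let $D$ be the largest of these discs.

Consider a crossing point on a leg of $D$. The segment in $\Delta$ issuing from it cannot cross $\eta_{c_i}$, so it stays in $D$. Its endpoints do not lie on the same closed leg, for otherwise it would bound a disc with that leg and a crossing with $\fT$ could be removed. Hence it runs from one leg to the other, and so it is one of the $\eta_j$.

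Thus the $\eta_j$ use all the crossing points on both legs of $D$, and by nesting they use them in order. If some $\eta_j$ ends at $P_{i-1}$, then so do all later ones, and the whole of $E_{i-1}$ is a leg of $D$. This proves the first assertion.

Each crossing point on $E_i$ is either the start of a segment turning at $P_i$ or the end of a segment turning at $P_{i+1}$, and not both. By the first assertion at $P_{i+1}$, there are $\min(c_{i+1},d_i)$ points of the second kind. Hence $d_i=c_i+\min(c_{i+1},d_i)$, which is \eqref{e:tile}.
\end{proof}

\begin{lemma}\label{l:unique}
Let $d_i$, $i\in\Z/m\Z$, be non-negative integers. If $m$ is odd, or if some $d_i$ is zero, then the system \eqref{e:tile} has at most one solution.
\end{lemma}

\begin{proof}
Solutions are non-negative. Suppose that $c$ and $c'$ are solutions with $c_i>c'_i$ for some $i$. Then $c_i>0$, so $d_i>0$ and
\[
d_i-c_{i+1}=c_i>c'_i\ge d_i-c'_{i+1}.
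\]
Hence $c'_{i+1}>c_{i+1}$. Repeat the argument at $i+1$ with $c$ and $c'$ exchanged, and continue around the cycle. We find that every $d_j$ is positive and that the signs of $c_j-c'_j$ alternate, so that $m$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{t:main-1}}
Let $\cM,\cN\in\mathscr{R}(\fT)$ have the same intersection vector, and choose a drawing of each. The two drawings cross each arc of $\fT$ equally often. After moving one of them by an isotopy of $\fS$ that fixes $\fM$ and preserves each arc of $\fT$, we may assume that they have the same crossing points.

By hypothesis, each tile $\Delta$ has an odd number of edges or has a boundary edge, on which $d_i=0$. So the two drawings have the same numbers $c_i$ in $\Delta$, by \eqref{e:tile} and Lemma~\ref{l:unique}. By Lemma~\ref{l:tile}, the $j$-th segment turning at $P_i$ then has the same start and the same end in both drawings. These two segments are homotopic relative to their endpoints, since both are homotopic to the path in Definition~\ref{d:permissible}.

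In either drawing, the arcs are obtained by joining, at each crossing point, the segments on its two sides. The homotopies of the segments therefore fit together and carry the curves of the first drawing bijectively to those of the second. Hence $\cM=\cN$.\qed

\section{Application to gentle algebras}\label{s:gentle}

\subsection{Chains of relations}
Let $A=kQ/I$ be as in Theorem~\ref{t:main-2}. Paths are composed from right to left, and a path of length two in $I$ is called a \emph{relation}. Modules are finite-dimensional representations $M=(M_v,M_\alpha)$ satisfying the relations. A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$, where $\tau$ is the Auslander--Reiten translation.

For an arrow $\alpha\colon s(\alpha)\to t(\alpha)$, let $\alpha^-$ and $\alpha^+$ be the arrows for which $\alpha\alpha^-$ and $\alpha^+\alpha$ are relations. Each is unique if it exists. If it does not exist, we read $M_{\alpha^\pm}$ as the zero map. The rule $\alpha\mapsto\alpha^+$ partitions the arrows into \emph{chains}, each of which is linear or closed. The closed chains are the \emph{oriented cycles with full relations}; such a cycle is understood to be traversed once.

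We use two standard facts, valid for any finite-dimensional algebra.
\begin{itemize}
\item[(F1)] If $M$ is $\tau$-rigid, then $\Ext^1(M,X)=0$ for every quotient $X$ of $M$ (\cite[Proposition 5.8]{AS}; see also \cite[Proposition 1.2]{AIR}).
\item[(F2)] If $\Ext^1(M,M)=0$, then the isomorphism class of $M$ is open in the variety $\rep(A,\fd)$ of representations of dimension vector $\fd=\dimv M$ (Voigt's lemma; see \cite[Section 1]{G}).
\end{itemize}

\subsection{Ranks of arrows}
The role of $c_i$ is now played by
\[
c_\alpha=\dim\big(M_{s(\alpha)}/\im M_{\alpha^-}\big).
\]

\begin{lemma}\label{l:rank}
If $M$ is $\tau$-rigid, then $\rk M_\alpha=\min(c_\alpha,\dim M_{t(\alpha)})$ for every arrow $\alpha$.
\end{lemma}

\begin{proof}
Write $\alpha\colon u\to v$. We must show that the induced map $M_u/\im M_{\alpha^-}\to M_v$ is injective or surjective. Suppose that it is neither.

Let $U\subset M$ be the submodule generated by $\im M_{\alpha^+}$, and put $X=M/U$. Then $X_{\alpha^+}=0$. The space $U_v$ is spanned by the images of the paths $p\notin I$ from $v$ to $v$ whose first arrow is $\alpha^+$. The last arrow of such a path is $\alpha$, since otherwise no power of $p$ would lie in $I$, contradicting $\dim A<\infty$. So $U_v\subset\im M_\alpha$, and $X_\alpha$ is not surjective.

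Choose $x\in\ker M_\alpha\setminus\im M_{\alpha^-}$ and $y\in X_v\setminus\im X_\alpha$. Let $f\colon M_u\to X_v$ be a linear map with $f(x)=y$ and $fM_{\alpha^-}=0$. Let $Y$ be the representation obtained from $X\oplus M$ by changing only the action of $\alpha$, to
\[
Y_\alpha=\begin{pmatrix}X_\alpha&f\\0&M_\alpha\end{pmatrix}.
\]
The relations hold in $Y$ because $fM_{\alpha^-}=0$ and $X_{\alpha^+}f=0$. This includes the case of a loop $\alpha=\alpha^-=\alpha^+$. We obtain an exact sequence $0\to X\to Y\to M\to0$, which splits by (F1). Hence $x$ lifts to some $(z,x)\in\ker Y_\alpha$. But then $y=-X_\alpha z$, contrary to the choice of $y$.
\end{proof}

The next lemma is well known for gentle algebras (cf.\ \cite{CCKW,GLS}). We include the argument.

\begin{lemma}\label{l:rigid}
Let $M$ and $N$ be modules with $\Ext^1(M,M)=0=\Ext^1(N,N)$ and with the same dimension vector $\fd$. If $\rk M_\alpha=\rk N_\alpha$ for every arrow $\alpha$, then $M\cong N$.
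\end{lemma}

\begin{proof}
Let $Z\subset\rep(A,\fd)$ be the locus where the arrows have these ranks. Each relation lies within one chain. So $Z$ is a product, over the chains, of varieties of linear or circular complexes with prescribed dimensions and ranks.

Each factor is a single orbit under base changes made independently at each position of the chain. Indeed, split each space into the incoming image, a complement of that image in the outgoing kernel, and a complement of the kernel. Choose bases of the last two summands, and give the first summand the basis mapped from the preceding third summand. The resulting matrices depend only on the dimensions and ranks.

Thus $Z$ is an orbit of a connected algebraic group, and so it is irreducible. By (F2), the isomorphism classes of $M$ and $N$ are non-empty open subsets of $Z$. Hence they meet.
\end{proof}

\subsection{Proof of Theorem \ref{t:main-2}}
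``$(2)\Rightarrow(1)$'': Let $M$ be $\tau$-rigid, with dimension vector $\fd=(d_v)$. If $\alpha^-$ does not exist, then $c_\alpha=d_{s(\alpha)}$. Otherwise, Lemma~\ref{l:rank} applied to $\alpha^-$ gives
\[
c_\alpha=d_{s(\alpha)}-\rk M_{\alpha^-}=\max(0,\,d_{s(\alpha)}-c_{\alpha^-}).
\]
So $\fd$ determines the numbers $c_\alpha$: recursively on a linear chain, and by Lemma~\ref{l:unique} on a closed chain of odd length. By Lemma~\ref{l:rank} it determines all the ranks. By (F1) and Lemma~\ref{l:rigid}, it determines $M$ up to isomorphism.

``$(1)\Rightarrow(2)$'': As in \cite{FG}, projective modules give a counterexample when (2) fails; here we write them down. Let $\alpha_i$, $i\in\Z/m\Z$, be a closed chain with $\alpha_{i+1}=\alpha_i^+$ and $m$ even. Put $v_i=t(\alpha_i)$, and let $e_{v_i}$ be the corresponding idempotent. Right multiplication by $\alpha_i$ gives an exact sequence
\[
0\to A\alpha_{i+1}\to Ae_{v_i}\to A\alpha_i\to0.
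\]
Hence the projective modules $\bigoplus_{i\text{ even}}Ae_{v_i}$ and $\bigoplus_{i\text{ odd}}Ae_{v_i}$, which are $\tau$-rigid, both have dimension vector $\sum_i\dimv A\alpha_i$.

Suppose that they are isomorphic. Then for each $i$ there is $j\ne i$ with $v_j=v_i$, and the path $\alpha_{j+1}\alpha_i$ is not a relation. Iterating, we obtain arbitrarily long paths outside $I$, which contradicts $\dim A<\infty$. So the two modules are not isomorphic, and (1) fails.\qed

\end{document}
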